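\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{The Yang-Mills $\alpha$-flow in the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Yang-Mills $\alpha$-flow over a closed $n$-manifold has a global smooth solution for every $\alpha>n/4$, and that the solution converges smoothly as $t\to\infty$, without subsequences or gauge transformations. Over four manifolds this covers every $\alpha>1$, whereas the theorem of Hong, Tian and Yin requires $\alpha-1$ to be small. The range is optimal for each $n\geq4$. For $1/2<\alpha<n/4$, finite time singularities occur in every bundle whose structure group has nonabelian Lie algebra. For $\alpha=n/4$, there are solutions with unbounded curvature.
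\end{abstract}
\subjclass[2020]{58E15, 53E99, 35K59}
\keywords{Yang-Mills $\alpha$-flow, Sacks-Uhlenbeck functional, Liouville theorem}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $E$ be a vector bundle over $M$ whose structure group $G$ is compact, with Lie algebra $\mathfrak g$. The Yang-Mills $\alpha$-functional of a $G$-connection $A$ with curvature $F_A$ is
\[
YM_\alpha(A)=\int_M(1+|F_A|^2)^\alpha .
\]
Its critical points are called Yang-Mills $\alpha$-connections. The Yang-Mills $\alpha$-flow is the equation
\begin{equation}\label{flow}
\frac{\partial A}{\partial t}=-(1+|F_A|^2)^{1-\alpha}D_A^*\big((1+|F_A|^2)^{\alpha-1}F_A\big),\qquad A(0)=A_0 .
\end{equation}
We always assume $\alpha>1/2$. This is the range in which (\ref{flow}) is uniformly parabolic modulo gauge.

When $\alpha=1$, (\ref{flow}) is the Yang-Mills flow. R\aa de \cite{Ra} proved its global existence and convergence for $n=2,3$. For $n=4$, Struwe \cite{St2} constructed weak solutions, and Waldron \cite{Wa} proved that every smooth solution extends for all time. The curvature may still blow up as $t\to\infty$. Indeed, for integrable connections over K\"ahler surfaces, Daskalopoulos and Wentworth \cite{DW} identified the blow-up set with the singular set of the graded sheaf of the Harder-Narasimhan-Seshadri filtration, which can be nonempty. For $n\geq5$, Naito \cite{Na} found finite time singularities.

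The functional $YM_\alpha$ and the flow (\ref{flow}) were introduced by Hong, Tian and Yin \cite{HTY}, on the model of the work of Sacks and Uhlenbeck \cite{SU}. Their main theorem concerns $n=4$ and $\alpha>1$ \emph{sufficiently close to $1$}. It gives a global smooth solution, which converges along subsequences of times after gauge transformations. Hong and Schabrun \cite{HS} then verified the Palais-Smale condition in dimension four for all $\alpha>1$. To our knowledge, the restriction on $\alpha$ for the flow has remained. Our first result removes it, in every dimension, and gives convergence of the whole flow.

\begin{thm}\label{thm:one}
Let $\alpha>n/4$. For every smooth connection $A_0$, the problem (\ref{flow}) has a unique smooth solution on $M\times[0,\infty)$. For $t\geq1$ and $k\geq0$ we have $|\nabla_A^kF_A|\leq C$, where $C$ depends only on $k,\alpha,M,G$ and an upper bound for $YM_\alpha(A_0)$. Moreover, there are a smooth Yang-Mills $\alpha$-connection $A_\infty$ in $E$ and constants $\gamma,C_k>0$ such that
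\[
\|A(t)-A_\infty\|_{C^k(M)}\leq C_kt^{-\gamma}\qquad\text{for all }t\geq1,\ k\geq0 .
\]
\end{thm}

In \cite{HTY}, the quasilinear part of (\ref{flow}) is absorbed by the Laplacian, which is possible only for small $\alpha-1$. Without this smallness one faces a non-diagonal parabolic system, a vector valued version of the normalized $2\alpha$-Laplace equation. The scalar equation was treated by Jin and Silvestre \cite{JS}. For the analogous flow of maps, Hupp and Mi\'skiewicz \cite{HM} obtained Bochner and monotonicity formulas and $\varepsilon$-regularity for general exponents, together with a conditional existence result.

The main difficulty is to pass from a bound for $F_A$ to a bound for $\nabla_AF_A$. We do this by a blow-up argument and a Liouville theorem for bounded ancient solutions (Theorem \ref{thm:liouville}). A power of $1+|F_A|^2$ is a subsolution of a scalar equation. The weak Harnack inequality then forces a blow-down limit to have constant length, and on forms of constant length the system reduces to the heat equation. The use of a scalar subsolution to control a system of $p$-Laplace type goes back to Uhlenbeck \cite{U1} and to DiBenedetto and Friedman \cite{DF}.

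The next two theorems show that the range $\alpha>n/4$ cannot be enlarged.

\begin{thm}\label{thm:two}
Let $1/2<\alpha<n/4$ and suppose that $\mathfrak g$ is nonabelian. For every $M$, every $E$ and every $T>0$, there is a smooth connection $A_0$ in $E$ for which the curvature of the solution of (\ref{flow}) blows up before time $T$.
\end{thm}

For $\alpha=1$, blow-up was obtained by Naito \cite{Na} in nontrivial bundles over spheres, by Grotowski \cite{Gr} under a symmetry assumption, and by Wang and Zhang \cite{WZ} for small energy in bundles with no flat connection, among other cases. We use their mechanism of monotonicity and $\varepsilon$-regularity, but apply it to a family of initial values supported in a small cube. For this reason no hypothesis on $E$ is needed. The hypothesis on $\mathfrak g$ is necessary (Remark \ref{rem:abelian}).

\begin{thm}\label{thm:three}
Let $n\geq5$ and $\alpha=n/4$, and let $G$ be connected with $\pi_{n-1}(G)\neq0$. Then, in some $G$-bundle over the round sphere $S^n$, there is a smooth solution of (\ref{flow}) whose curvature is unbounded on its maximal interval of existence.
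\end{thm}

One may take $G=SO(n)$ for $n\neq7$ and $G=SU(2)$ for $n=7$. Together with the results of \cite{DW} and \cite{Wa} quoted above, which cover $n=4$, $\alpha=1$, the three theorems give the following.

\begin{cor}
Let $\alpha>1/2$.
\begin{enumerate}
\item Fix $n\geq4$. All smooth solutions of (\ref{flow}), in all bundles over closed $n$-manifolds, are global and converge smoothly if and only if $\alpha>n/4$.
\item Fix a bundle over a closed four manifold, with $\mathfrak g$ nonabelian. All smooth solutions in this bundle are global if and only if $\alpha\geq1$.
\end{enumerate}
\end{cor}

We do not decide whether singularities can form in \emph{finite} time when $\alpha=n/4$ and $n\neq4$. In particular, the blow-up in Theorem \ref{thm:three} may occur at infinite time.

Section 2 contains the a priori estimates and the proof of global existence. Section 3 completes the proof of Theorem \ref{thm:one}. Theorems \ref{thm:two} and \ref{thm:three} are proved in Section 4.

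\section{Global existence of the $\alpha$-flow}

\subsection{Local existence and the energy identity}

Throughout the paper we write
\[
p=2\alpha>1,\qquad \nu=\min\{1,p-1\},\qquad v=(1+|F|^2)^{1/2},\qquad\rho=v^{p-2},
\]
where $F=F_A$. We abbreviate $D_A,\nabla_A,\partial_tA$ to $D,\nabla,\dot A$. Repeated indices are summed in an orthonormal frame, and $|F|^2=\frac12\ip{F_{ij}}{F_{ij}}$. The flow reads
\begin{equation}\label{flow2}
\rho\dot A=-D^*(\rho F),\qquad\text{that is,}\qquad \dot A_j=\nabla_iF_{ij}+(p-2)(\nabla_i\log v)F_{ij}.
\end{equation}
For a vector valued $2$-form $\omega$, put $\rho(\omega)=(1+|\omega|^2)^{(p-2)/2}$. The derivative of $\omega\mapsto\rho(\omega)\omega$ is the symmetric operator
\[
\cB(\omega)f=\rho(\omega)\Big(f+(p-2)\frac{\ip\omega f}{1+|\omega|^2}\,\omega\Big),\qquad\text{and}\qquad \cB(\omega)\geq\nu\rho(\omega).
\]

Write $A=A_{ref}+a$ and add the DeTurck term $-DD^*a$ to the right side of (\ref{flow}), as in \cite[\S2.1]{HTY}. The principal symbol of the resulting system has the quadratic form
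\[
\rho^{-1}\ip{\cB(F)(\xi\wedge a)}{\xi\wedge a}+|\iota_\xi a|^2\geq\nu|\xi|^2|a|^2 ,
\]
so the system is strongly parabolic for every $p>1$. The argument of \cite[\S2.1]{HTY} uses only this fact. Hence (\ref{flow}) has a unique smooth solution on a maximal interval $[0,T)$. By the same local theory, the solution depends continuously on $A_0$ in $C^\infty$ on compact time intervals, and it is equivariant under gauge transformations. Since $\partial_tF=D\dot A$,
\begin{equation}\label{energy}
\frac d{dt}YM_\alpha(A)=-p\int_M\rho|\dot A|^2 .
\end{equation}

We will also use the following observation. Suppose that $\sup_M|\nabla^k\dot A|$ is integrable on $[t_0,T)$ for every $k$, where $T\leq\infty$. Then $A(t)$ has a smooth limit $A(T)$, and
\begin{equation}\label{limit}
\|A(t)-A(T)\|_{C^k}\leq C_k\sum_{j\leq k}\int_t^T\sup_M|\nabla^j\dot A|\,ds\qquad(t\geq t_0).
\end{equation}
This follows by induction on $k$, because $\nabla_{ref}^k\dot A$ is linear in $\dot A,\dots,\nabla^k\dot A$, with coefficients involving at most $k-1$ derivatives of $a$.

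\subsection{Bochner formula and $\varepsilon$-regularity}

\begin{lem}\label{lem:bochner}
Set $q=p/\nu\geq2$, $u=v^q-1$ and $a^{ij}=\delta_{ij}+(p-2)v^{-2}\ip{F_{ik}}{F_{jk}}$. The eigenvalues of $(a^{ij})$ lie between $\nu$ and $\max\{1,p-1\}$, and
\begin{equation}\label{bochner}
\partial_tu-a^{ij}\nabla_i\nabla_ju\leq Cvu .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from $|\iota_\xi F|\leq|\xi||F|$. Let $w=\log v$. The Bianchi identity gives
\begin{equation}\label{bianchi}
\ip{F_{kj}}{\nabla_kF_{ij}}=\ip F{\nabla_iF}=v^2\nabla_iw .
\end{equation}
By the Weitzenb\"ock formula,
\[
-\ip F{DD^*F}=\tfrac12\Delta v^2-|\nabla F|^2+R=v^2(\Delta w+2|\nabla w|^2)-|\nabla F|^2+R,
\]
where $|R|\leq C(|F|^2+|F|^3)$. Insert (\ref{flow2}) into $v^2\partial_tw=\ip{F_{kj}}{\nabla_k\dot A_j}$ and use these two identities. This gives
\[
\partial_tw=a^{ij}\nabla_i\nabla_jw+p|\nabla w|^2-v^{-2}|\nabla F|^2+v^{-2}R .
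\]
Since $u=e^{qw}-1$, it follows that
\[
\partial_tu-a^{ij}\nabla_i\nabla_ju\leq qv^q\big((p-q\nu)|\nabla w|^2+v^{-2}R\big)\leq Cv\cdot v^{q-2}(v^2-1)\leq Cvu .\qedhere
\]
\end{proof}

For $z=(x,t)$, let $P_r(z)=\bar B_r(x)\times[t-r^2,t]$. In $\R^n\times\R$ we write $P_r=P_r(0,0)$. We need two results of the Krylov-Safonov theory (see \cite[Ch.~VII]{Li}). They concern operators $L=\partial_t-a^{ij}\partial_i\partial_j-\beta^i\partial_i$ with bounded measurable coefficients and uniformly elliptic $a^{ij}$, and nonnegative functions $U$ that are $C^2$ in $x$ and $C^1$ in $t$. The constants depend only on $n$, the bounds for the coefficients and the parameters shown.
\begin{enumerate}
\item[(K1)] If $LU\leq0$ in $P_1$, then $U(0,0)^\gamma\leq C(\gamma)\int_{P_1}U^\gamma$ for every $\gamma>0$.
\item[(K2)] If $\beta=0$ and $LU\geq0$ in $\R^n\times(-\infty,0]$, then for all $r,s>0$ there are $\gamma,C>0$ such that $\int_{B_r\times(-2s,-s)}U^\gamma\leq CU(0,0)^\gamma$.
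\end{enumerate}

For a solution on $M\times[0,T)$ and $z\in M\times[0,T)$, define
\[
P_\sigma^+(z)=P_\sigma(z)\cap\{t\geq0\},\qquad \Theta(z,\sigma)=\sigma^{2p-n-2}\int_{P^+_\sigma(z)}v^p .
\]

\begin{lem}\label{lem:eps}
There are $r_0,\varepsilon_0,C>0$, depending only on $M,G,p$, with the following property. Let $r\leq r_0$ and $z_0\in M\times[0,T)$. Let $m$ be the maximum of $v$ on $P_r(z_0)\cap\{t=0\}$, with $m=0$ if this set is empty. Suppose that $\Theta(z,\sigma)\leq\varepsilon$ whenever $P_\sigma(z)\subset P_r(z_0)$, and that $\varepsilon^{1/p}+r^2m\leq\varepsilon_0$. Then
\[
r^2v(z_0)\leq C(\varepsilon^{1/p}+r^2m).
\]
\end{lem}

\begin{proof}
We select a point as in Schoen \cite{Sc}. Let $\sigma_0\in[0,r)$ maximize $(r-\sigma)^2\max_{P_\sigma^+(z_0)}v$, and let $V=v(z_1)$ be the maximum of $v$ on $P^+_{\sigma_0}(z_0)$, with $z_1=(x_1,t_1)$. Put $\sigma=\min\{(r-\sigma_0)/2,V^{-1/2}\}$. On $P^+_\sigma(z_1)$ we have $v\leq4V\leq4\sigma^{-2}$. By (\ref{bochner}), for a suitable $C_1$ the function
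\[
\tilde u=e^{C_1(t_1-t)/\sigma^2}v^q
\]
is a subsolution of $\partial_t-a^{ij}\nabla_i\nabla_j$ there. So is $U=(\tilde u-2e^{C_1}m^q)_+^3$. If the cylinder meets $\{t=0\}$, then $U$ vanishes near that slice, and we extend it by zero to $t<0$.

Apply (K1) in rescaled normal coordinates, with $\gamma=p/(3q)$. We obtain
\[
\sigma^2V\leq C(\varepsilon^{1/p}+r^2m).
\]
For small $\varepsilon_0$ the right side is less than $1$, so $\sigma=(r-\sigma_0)/2$. Therefore $r^2v(z_0)\leq(r-\sigma_0)^2V=4\sigma^2V$, as required.
\end{proof}

\subsection{A Liouville theorem}

The following system will arise from blowing up a solution whose curvature is bounded.

\begin{thm}\label{thm:liouville}
Let $p>1$. Let $\omega(x,t)$ be a bounded smooth $\mathfrak g$-valued $2$-form on $\R^n$, defined for $t\leq0$, such that
\begin{equation}\label{model}
d\omega=0,\qquad\partial_t\omega=db,\qquad\rho(\omega)b=-d^*(\rho(\omega)\omega).
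\end{equation}
Then $\omega$ is constant.
\end{thm}

\begin{proof}
Let $K=\sup|\omega|$. Constants in this proof may depend on $K$. Note that $|b|\leq C|\nabla\omega|$, and that $\omega^R(x,t)=\omega(Rx,R^2t)$ also solves (\ref{model}). Define
\[
e(R)=\min_c\,R^{-n-2}\int_{P_R}|\omega-c|^2 ,
\]
where $c$ ranges over constant forms. The minimum is attained at the mean value, which satisfies $|c|\leq K$.

{\bf Step 1.} For every constant $c$ with $|c|\leq K$,
\begin{equation}\label{cacc}
\sup_{-R^2/4\leq t\leq0}\int_{B_{R/2}}|\omega-c|^2+\int_{P_{R/2}}|\nabla\omega|^2\leq CR^{-2}\int_{P_R}|\omega-c|^2 .
\end{equation}

To see this, put $W(\omega)=p^{-1}(1+|\omega|^2)^{p/2}$ and
\[
h=W(\omega)-W(c)-\ip{\rho(c)c}{\omega-c},\qquad Y=\rho(\omega)\omega-\rho(c)c .
\]
The Hessian of $W$ is $\cB$. Thus $h$ is comparable to $|\omega-c|^2$, and $|Y|\leq C|\omega-c|$. We have $\partial_th=\ip Y{db}$ and $d^*Y=-\rho(\omega)b$. For a cut-off function $\zeta(x,t)$, integration by parts and Young's inequality give
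\[
\frac d{dt}\int\zeta^2h+\frac12\int\zeta^2\rho(\omega)|b|^2\leq C\int(|\nabla\zeta|^2+|\partial_t\zeta|)|\omega-c|^2 .
\]
Since $d\omega=0$, we also have $\int\ip{\nabla(\zeta^2Y)}{\nabla\omega}=\int\ip{d^*(\zeta^2Y)}{d^*\omega}$. As $\nabla Y=\cB(\omega)\nabla\omega$, this implies
\begin{equation}\label{elliptic}
\int\zeta^2|\nabla\omega|^2\leq C\int\zeta^2|b|^2+C\int|\nabla\zeta|^2|\omega-c|^2 .
\end{equation}
These two estimates yield (\ref{cacc}).

{\bf Step 2.} There is a sequence $R_j\to\infty$ with $e(R_j)\to0$.

By (\ref{cacc}) with $c=0$, both $\nabla\omega^R$ and the corresponding forms $b^R$ are bounded in $L^2(P_r)$ for each $r$. Since $\partial_t\omega^R=db^R$, the Aubin-Lions lemma gives $R_j\to\infty$ such that $\omega^{R_j}\to\bar\omega$ strongly and $b^{R_j}\to\bar b$ weakly in each $L^2(P_r)$.

The computation of Lemma \ref{lem:bochner} applies to (\ref{model}), with no curvature term. Hence, for $u=(1+|\omega|^2)^{q/2}$, the function $U=\sup u-u$ is a bounded nonnegative supersolution with infimum zero. Apply (K2) to $U(x_0+Rx,t_0+R^2t)$, for a fixed point $(x_0,t_0)$. Since $(x_0/R,t_0/R^2)\to0$ and $U$ is bounded,
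\[
\limsup_{R\to\infty}\int_{B_r\times(-2s,-s)}U(Rx,R^2t)^\gamma\leq CU(x_0,t_0)^\gamma .
\]
The right side can be made arbitrarily small. It follows that $|\bar\omega|=K$ almost everywhere, so $\rho(\omega^{R_j})$ converges to a positive constant, boundedly and locally in measure.

Passing to the limit in (\ref{model}), we get $\bar b=-d^*\bar\omega$, $d\bar\omega=0$ and $\partial_t\bar\omega=d\bar b=\Delta\bar\omega$. A bounded ancient solution of the heat equation is constant. This proves Step 2.

{\bf Step 3.} There are $\theta\in(0,1/4)$ and $\varepsilon>0$ such that $e(R)\leq\varepsilon$ implies $e(\theta R)\leq e(R)/2$.

This is the usual compactness argument of partial regularity theory (compare \cite{GS}). For $|c|\leq K$, consider the linear system with constant coefficients
\begin{equation}\label{linear}
df=0,\qquad\partial_tf=-\rho(c)^{-1}dd^*(\cB(c)f).
\end{equation}
Step 1 applies to it, with $h=\frac12\ip{\cB(c)f}f$ and $Y=\cB(c)f$. Apply that estimate to spatial mollifications of $f$ and to their derivatives. We find that a weak solution with $\|f\|_{L^2(P_{1/2})}\leq1$ is uniformly Lipschitz in $(x,t)$ on $P_{1/4}$. So we can fix $\theta$ such that every such solution satisfies
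\begin{equation}\label{decay}
\theta^{-n-2}\int_{P_\theta}|f-f(0,0)|^2\leq\frac14 .
\end{equation}

Suppose no $\varepsilon$ works for this $\theta$. After rescaling, we have solutions $\omega_j$ of (\ref{model}), bounded by $K$, with $e_j(1)=\varepsilon_j^2\to0$ and $e_j(\theta)>\varepsilon_j^2/2$. Let $c_j$ be the mean of $\omega_j$ on $P_1$, and put $f_j=(\omega_j-c_j)/\varepsilon_j$. By (\ref{cacc}), $\nabla f_j$ and $b_j/\varepsilon_j$ are bounded in $L^2(P_{1/2})$. Along a subsequence, $c_j\to c$, $\omega_j\to c$ almost everywhere, and $f_j\to f$ strongly in $L^2(P_{1/2})$. Moreover,
\[
\frac{\rho(\omega_j)\omega_j-\rho(c_j)c_j}{\varepsilon_j}=\int_0^1\cB(c_j+s(\omega_j-c_j))f_j\,ds\longrightarrow\cB(c)f\quad\text{in }L^2(P_{1/2}).
\]
Thus $f$ solves (\ref{linear}). Now (\ref{decay}) contradicts $e_j(\theta)>\varepsilon_j^2/2$ for large $j$.

To finish, fix $R>0$. For large $j$, choose $k\geq0$ with $\theta^{k+1}R_j<R\leq\theta^kR_j$. By Steps 2 and 3,
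\[
e(R)\leq\theta^{-n-2}e(\theta^kR_j)\leq\theta^{-n-2}e(R_j)\to0 .
\]
So $\omega$ is constant on every $P_R$.
\end{proof}

\subsection{Higher order estimates}

Let $0<\ell\leq1$. Replace the metric $g$ by $\ell^{-2}g$ and the time $t$ by $\ell^{-2}t$, and put $\omega=\ell^{-2}F$. The new norm of $\nabla^k\omega$ is $\ell^k$ times the old norm of $\nabla^kF$. The flow becomes
\begin{equation}\label{scaled}
D\omega=0,\quad\partial_t\omega=Db,\quad\rho(\omega)b=-D^*(\rho(\omega)\omega),\qquad F=\ell^2\omega,\quad\partial_tA=\ell^2b .
\end{equation}

\begin{lem}\label{lem:high}
If a solution of (\ref{scaled}) satisfies $|\omega|+|\nabla\omega|\leq K$ on $M\times[-1,0]$, then $|\nabla^k\omega|\leq C(k,K)$ on $M\times[-1/2,0]$. The constant is independent of $\ell$.
\end{lem}

\begin{proof}
The rescaled metrics have uniformly bounded geometry, and balls of radius $r$ have volume at most $Cr^n$. Fix $x_0$ and let $\varphi=e^{-d(x_0,\cdot)}$, so that $|\nabla\varphi|\leq\varphi$ and $\int\varphi\leq C$. Write
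\[
\|f\|^2=\int\varphi|f|^2,\qquad X_k=1+\sum_{i\leq k}\|\nabla^i\omega\|^2 .
\]
Hamilton's interpolation inequality \cite[\S12]{Ha1} states that, for a tensor $Z$ and $1\leq j\leq m$,
\[
\int|\nabla^jZ|^{2m/j}\leq C(m,n)\max|Z|^{2m/j-2}\int|\nabla^mZ|^2 .
\]
Its proof uses only integration by parts, and is valid for any metric connection. Apply it to $Z=\zeta\nabla\omega$, where $\zeta$ runs over cut-off functions of a uniformly locally finite cover by balls of fixed radius, and sum with the weight $\varphi$. By H\"older's inequality we obtain
\begin{equation}\label{product}
\big\|\,|\nabla^{i_1}\omega|\cdots|\nabla^{i_l}\omega|\,\big\|^2\leq CX_{m+1}\qquad\text{if all }i_a\geq1\text{ and }\sum_a(i_a-1)\leq m .
\end{equation}

Fix $k\geq1$. Regard $f=\nabla^k\omega$ as a $2$-form with values in $(T^*M)^{\otimes k}\otimes\operatorname{ad}E$, and write $\cB=\cB(\omega)$, $\rho=\rho(\omega)$. Let $\cR$ denote any sum of products as in (\ref{product}) with $m=k-1$ and bounded coefficients, the empty product included. Then $\|\cR\|^2\leq CX_k$. Differentiating (\ref{scaled}) and commuting derivatives, we get
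\[
Df=\cR,\qquad\partial_tf=D\nabla^kb+\cR,\qquad\nabla^kb=-\rho^{-1}D^*(\cB f)+\cR .
\]
Also $|\partial_t\cB|\leq C(1+|\nabla^2\omega|)$, and $\|\,|\nabla^2\omega||f|\,\|^2\leq CX_{k+1}$ by (\ref{product}). One integration by parts therefore gives
\[
\frac d{dt}\int\varphi\ip{\cB f}f\leq-2\int\varphi\rho^{-1}|D^*(\cB f)|^2+C(X_kX_{k+1})^{1/2}.
\]
Next, pair the Weitzenb\"ock formula for $f$ with $\varphi\cB f$. Since $Df=\cR$ and $|\nabla\cB|\leq C$, we find, for some $c>0$,
\[
c\|\nabla f\|^2\leq\int\varphi\ip{\cB\nabla f}{\nabla f}\leq C\|D^*(\cB f)\|\,\|\nabla f\|+C(X_kX_{k+1})^{1/2}.
\]
As $X_{k+1}=X_k+\|\nabla f\|^2$, these inequalities imply
\[
\frac d{dt}\int\varphi\ip{\cB f}f+c'\|\nabla f\|^2\leq CX_k .
\]
Multiply by a cut-off function in time and integrate. Bounds for $\sup_tX_{k-1}$ and $\int X_k\,dt$ then give bounds for $\sup_tX_k$ and $\int X_{k+1}\,dt$ on a slightly shorter interval. The induction starts because $X_1\leq C$. The Kato and Sobolev inequalities now give the pointwise bounds at $x_0$.
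\end{proof}

\begin{prop}\label{prop:deriv}
Let $\alpha>1/2$ and $0<\delta\leq1$. If a solution of (\ref{flow}) satisfies $|F|\leq K$ on $M\times[t_0-\delta,t_0]$, then $|\nabla^kF|(\cdot,t_0)\leq C(k,K)\delta^{-k/2}$ for all $k$. In particular, if the maximal time $T$ is finite, then $F$ is unbounded on $M\times[0,T)$.
\end{prop}

\begin{proof}
Suppose the estimate fails for $k=1$. Then there are solutions $A_j$ on $M\times[0,\delta_j]$, $\delta_j\leq1$, with $|F_j|\leq K$ and
\[
\Lambda_j=\max t^{1/2}|\nabla F_j|=t_j^{1/2}|\nabla F_j|(x_j,t_j)\to\infty .
\]
Rescale about $(x_j,t_j)$ with $\ell_j=t_j^{1/2}/\Lambda_j\to0$. The resulting solutions of (\ref{scaled}) satisfy
\[
|\nabla\omega_j|(x_j,0)=1,\qquad |\omega_j|\leq K,\quad|\nabla\omega_j|\leq\sqrt2\quad\text{on }M\times[-\Lambda_j^2/2,0].
\]
By Lemma \ref{lem:high}, all covariant derivatives of $\omega_j$ and $b_j$ are uniformly bounded for $-\Lambda_j^2/2+1\leq t\leq0$.

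Use normal coordinates at $x_j$ and the radial gauge of $A_j$ at the rescaled time $0$. Since $F_j=\ell_j^2\omega_j$ and $\partial_tA_j=\ell_j^2b_j$, the connection forms tend to zero in $C^\infty_{loc}(\R^n\times(-\infty,0])$. A subsequence of $\omega_j$ therefore converges smoothly to a bounded solution of (\ref{model}) with $|\nabla\omega|(0,0)=1$. This contradicts Theorem \ref{thm:liouville}.

The estimates for $k\geq2$ follow from the case $k=1$ and Lemma \ref{lem:high} with $\ell^2=\delta/2$. If $T<\infty$ and $F$ is bounded, then all $\nabla^k\dot A$ are bounded near $T$. By (\ref{limit}) the solution has a smooth limit at $T$, so it extends past $T$, a contradiction.
\end{proof}

\subsection{Global existence}\label{sub:global}

Let $\alpha>n/4$, so that $2p>n$. By (\ref{energy}),
\[
\Theta(z,\sigma)\leq\sigma^{2p-n}YM_\alpha(A_0).
\]
Choose $r_1\leq r_0$ with $r_1^{2p-n}YM_\alpha(A_0)\leq\varepsilon_0^p$. Lemma \ref{lem:eps}, with $r=\min\{r_1,\sqrt t/2\}$ and $m=0$, gives
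\[
v(x,t)\leq C\max\{r_1^{-2},t^{-1}\}\qquad\text{on }M\times(0,T).
\]
By Proposition \ref{prop:deriv}, $T=\infty$ and the derivative bounds of Theorem \ref{thm:one} hold.

\begin{rem}\label{rem:abelian}
If $\mathfrak g$ is abelian, the cubic term in the Weitzenb\"ock formula vanishes, and the right side of (\ref{bochner}) can be replaced by $Cu$. The maximum principle and Proposition \ref{prop:deriv} then give global existence for all $\alpha>1/2$.
\end{rem}

\section{Convergence as $t\to\infty$}

We follow the method of Simon \cite{Si}, which was applied to the Yang-Mills flow by R\aa de \cite{Ra}. We also use Uhlenbeck's compactness theorem \cite{U2} (see \cite{DK}, \cite{We}) in the following form. In a fixed bundle over a compact manifold, possibly with boundary, a sequence of connections with uniformly bounded curvature has a subsequence that converges, after gauge transformations, uniformly and weakly in $W^{1,s}$, for any fixed $s>n$. If the manifold is closed and each $\nabla^kF$ is uniformly bounded, the convergence can be taken in $C^\infty$.

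\subsection{The \L ojasiewicz inequality}

\begin{lem}\label{lem:LS}
Let $A_*$ be a smooth Yang-Mills $\alpha$-connection. There is $\theta\in(0,1/2)$ such that, for all $A$ sufficiently close to $A_*$ in $C^3$,
\begin{equation}\label{LS}
|YM_\alpha(A)-YM_\alpha(A_*)|^{1-\theta}\leq C\|D_A^*(\rho F_A)\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Simon's theorem \cite[Theorem 3]{Si} concerns a functional $\mathcal E(a)=\int_ML(x,a,\nabla a)$ on sections of a vector bundle, with a critical point at $0$. The integrand is assumed smooth, analytic in $(a,\nabla a)$ uniformly in $x$, and uniformly convex in $\nabla a$ at $0$. The conclusion is that $|\mathcal E(a)-\mathcal E(0)|^{1-\theta}\leq\|\operatorname{grad}\mathcal E(a)\|_{L^2}$ for some $\theta\in(0,1/2)$ and all $a$ small in $C^{2,1/2}$.

Let $D,\nabla$ refer to $A_*$, and take $\mathcal E(a)=YM_\alpha(A_*+a)+\|D^*a\|_{L^2}^2$. The integrand is analytic. Its Hessian in the variable $\nabla a$ at $0$ is
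\[
p\ip{\cB(F_{A_*})Da}{Da}+2|D^*a|^2\geq2c(|Da|^2+|D^*a|^2)
\]
for some $c>0$. By the Weitzenb\"ock formula, there is a bundle endomorphism $Q$ such that $|\nabla a|^2+\ip{Qa}a-|Da|^2-|D^*a|^2$ always has integral zero. Adding $c$ times this expression makes the integrand uniformly convex without changing $\mathcal E$. So Simon's theorem applies.

When $D^*a=0$, the value and the gradient of $\mathcal E$ agree with those of $YM_\alpha$, and we obtain (\ref{LS}) for $A=A_*+a$. By the implicit function theorem, every connection near $A_*$ in $C^{2,1/2}$ is gauge equivalent to such an $A_*+a$, with $a$ small in $C^{2,1/2}$ (see \cite[\S2.3]{DK}). Both sides of (\ref{LS}) are gauge invariant, so the lemma follows.
\end{proof}

\subsection{Convergence of solutions with bounded curvature}

Together with Subsection \ref{sub:global}, the next result completes the proof of Theorem \ref{thm:one}.

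\begin{prop}\label{prop:conv}
Let $\alpha>1/2$, and let $A(t)$ be a solution of (\ref{flow}) whose curvature is bounded on its maximal interval. Then $A(t)$ is global, and there are a smooth Yang-Mills $\alpha$-connection $A_\infty$ and $\gamma>0$ with $\|A(t)-A_\infty\|_{C^k}\leq C_kt^{-\gamma}$ for all $k$ and all $t\geq1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:deriv}, the solution is global and all $\nabla^kF$ and $\nabla^k\dot A$ are bounded for $t\geq1$. Also, $\rho$ lies between two positive constants. By (\ref{energy}) there are $t_i\to\infty$ with $\|\dot A(t_i)\|_{L^2}\to0$. After passing to a subsequence and applying gauge transformations, $A(t_i)$ converges smoothly to an $\alpha$-connection $A_*$. Put
\[
y(t)=YM_\alpha(A(t))-YM_\alpha(A_*),\qquad d(t)=\inf_S\|S^*A(t)-A_*\|_{L^2},
\]
where $S$ runs over gauge transformations. Then $y$ decreases to $0$ and $d(t_i)\to0$. We may assume $y>0$, since otherwise the solution is eventually constant.

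There is $\delta>0$ such that (\ref{LS}) holds for $A(t)$ whenever $t\geq1$ and $d(t)<\delta$. Indeed, along any sequence of times with $d\to0$, a subsequence of the connections converges smoothly modulo gauge. The orbit of the limit has $L^2$ distance zero from $A_*$, so it contains $A_*$ \cite[\S4.2]{DK}. Hence Lemma \ref{lem:LS} eventually applies along this subsequence.

As long as $d(t)<\delta$, (\ref{energy}) and (\ref{LS}) give
\[
-\frac d{dt}y^\theta\geq c\|\dot A\|_{L^2},\qquad \frac{dy}{dt}\leq-cy^{2-2\theta}.
\]
Since $|d(t)-d(t_i)|\leq\int_{t_i}^t\|\dot A\|_{L^2}$, the first inequality shows that $d(t)<\delta$ for all $t\geq t_i$, provided $d(t_i)+c^{-1}y(t_i)^\theta<\delta$. The second then gives $y(t)\leq Ct^{-\beta}$ with $\beta=1/(1-2\theta)>1$. By (\ref{energy}), $\int_t^\infty\|\dot A\|_{L^2}^2\leq Ct^{-\beta}$.

Fix $\eta>0$ so small that $2\gamma:=\beta(1-\eta)-(1+\eta)>0$. Interpolation with the bounds for higher derivatives gives $\sup_M|\nabla^k\dot A|\leq C_k\|\dot A\|_{L^2}^{1-\eta}$. By H\"older's inequality,
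\[
\int_t^{2t}\sup_M|\nabla^k\dot A|\,ds\leq C_kt^{(1+\eta)/2}t^{-\beta(1-\eta)/2}=C_kt^{-\gamma}.
\]
Sum over dyadic intervals and apply (\ref{limit}). The limit $A_\infty$ is an $\alpha$-connection because $\dot A(t_i)\to0$.
\end{proof}

\section{Optimality of the range}

\subsection{Monotonicity formula}

The stress-energy tensor of $YM_\alpha$ is
\[
S_{ij}=p\rho\ip{F_{ik}}{F_{jk}}-v^pg_{ij}.
\]
By (\ref{flow2}) and (\ref{bianchi}), $\nabla_iS_{ij}=p\rho\ip{\dot A_k}{F_{jk}}$. Thus, for every function $\chi$,
\begin{equation}\label{stress}
\int_MS_{ij}\nabla_i\nabla_j\chi=-p\int_M\rho\ip{\dot A}{\iota_{\nabla\chi}F}.
\end{equation}
The next lemma is a version of Struwe's monotonicity formula \cite{St1}; compare \cite{Ha2}, \cite[\S3.2]{HTY} and \cite{HM}.

\begin{lem}\label{lem:mono}
Let $z=(x_1,t_1)$, $\sigma\leq r_0$ and $\tau_0=t_1+\sigma^2\leq1$. Then
\[
\Theta(z,\sigma)\leq C\tau_0^{p-n/2}\int_Mv^p(\cdot,0)\,e^{-c\,d(x_1,\cdot)^2/\tau_0}+C\tau_0^{p+1}YM_\alpha(A_0).
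\]
\end{lem}

\begin{proof}
For a positive function $\chi(x,t)$,
\[
\frac d{dt}\int v^p\chi=\int v^p\partial_t\chi-p\int\rho\chi|\dot A|^2-p\int\rho\ip{\dot A}{\iota_{\nabla\chi}F}.
\]
Write the last term as twice itself minus the left side of (\ref{stress}), and complete the square. This gives
\begin{align*}
\frac d{dt}\int v^p\chi={}&\int v^p(\partial_t+\Delta)\chi-p\int\rho\chi\,|\dot A+\iota_{\nabla\log\chi}F|^2\\
&-p\int\rho\chi\ip{F_{ik}}{F_{jk}}\nabla_i\nabla_j\log\chi .
\end{align*}
Let $d=d(x_1,\cdot)$. Choose a smooth function $\psi$, with bounds independent of $x_1$, which equals $d^2$ on a ball of fixed radius and is comparable to $d^2$ on $M$. Take
\[
\tau=\tau_0-t,\qquad \chi=\tau^{-n/2}e^{-\psi/4\tau},\qquad \Phi(t)=\tau^p\int v^p\chi .
\]
On the set $\{d^2\leq c\tau^{1/2}\}$ we have
\[
(\partial_t+\Delta)\chi\leq C\tau^{-1/2}\chi,\qquad-\nabla^2\log\chi\leq\Big(\frac1{2\tau}+C\tau^{-1/2}\Big)g .
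\]
Outside this set, $|(\partial_t+\Delta)\chi|+\chi|\nabla^2\log\chi|\leq C$. Since $\rho\ip{F_{ik}}{F_{ik}}\leq2v^p$, the term containing $1/(2\tau)$ is cancelled by the derivative of $\tau^p$. Therefore
\[
\Phi'\leq C\tau^{-1/2}\Phi+C\tau^pYM_\alpha(A_0),
\]
and so $\Phi(t)\leq C\Phi(0)+C\tau_0^{p+1}YM_\alpha(A_0)$ for $0\leq t\leq t_1$. On $P_\sigma^+(z)$ we have $\tau^p\chi\geq c\sigma^{2p-n}$, and the lemma follows.
\end{proof}

\subsection{Finite time blow-up}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $n>2p>2$. By a theorem of Serre \cite{Se}, a simply connected finite complex with nonzero reduced mod $2$ homology has infinitely many nonzero homotopy groups. Apply this to the simply connected compact group with Lie algebra $[\mathfrak g,\mathfrak g]$, which has the same higher homotopy groups as $G$. We find $k\geq0$ with $\pi_{n+k}(G)\neq0$. Let $I=[0,1]$, and represent a nonzero class by a smooth map $\Gamma:I^k\times[-1,1]^n\to G$ equal to $1$ near the boundary.

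{\bf Step 1.} Construction of the initial values.

Fix a trivialization of $E$ over a normal coordinate ball, and a connection $A^*$ in $E$ that is the product connection over this ball. Let $Q_r=[-r,r]^n$. Take $r$ so small that $r^2<T$ and the solution $A^*(t)$ exists on $[0,r^2]$, with curvature bounded independently of $r$. Both $r$ and $\lambda\in(0,r/4)$ will be fixed below.

For $s'\in I^k$, let $\Gamma_{s'}$ be the gauge transformation equal to $\Gamma(s',x/\lambda)$ on $Q_\lambda$ and to $1$ elsewhere. Define
\[
A^s=A^*+s_0\Gamma_{s'}^{-1}d\Gamma_{s'},\qquad s=(s_0,s')\in I^{k+1}.
\]
Then $A^s=A^*$ outside $Q_\lambda$, and
\begin{equation}\label{small}
\int_{Q_\lambda}(1+|F_{A^s}|^2)^{p/2}\leq C\lambda^{n-2p}.
\end{equation}
For $s\in\partial I^{k+1}$, the connection $A^s$ is either $A^*$ or $\Gamma_{s'}^*A^*$.

Suppose that all the solutions $A^s(t)$ exist on $[0,r^2]$. We will derive a contradiction; by Proposition \ref{prop:deriv}, this proves the theorem. Note that $A^s(t)$ is continuous in $(s,t)$.

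{\bf Step 2.} If $r$ is small and $\lambda$ is small in terms of $r$, then
\begin{equation}\label{bound}
|F_{A^s}|\leq C\qquad\text{on }(\partial Q_r\times[0,r^2])\cup(Q_r\times\{r^2\}),
\end{equation}
with $C$ independent of $r,\lambda$ and $s$.

Let $z_0$ lie in this set and let $P_\sigma(z)\subset P_{r/4}(z_0)$, with $z=(x_1,t_1)$ and $t_1\geq0$. In Lemma \ref{lem:mono} we have $\tau_0\leq2r^2$, and either $\tau_0\geq r^2/2$ or $d(x_1,Q_\lambda)\geq r/4$. In both cases $\tau_0^{p-n/2}e^{-cd(x_1,\cdot)^2/\tau_0}\leq Cr^{2p-n}$ on $Q_\lambda$. Outside $Q_\lambda$ the initial curvature is that of $A^*$. By (\ref{small}),
\[
\Theta(z,\sigma)\leq Cr^{2p}+C(\lambda/r)^{n-2p}.
\]
Choose $\lambda$ so that $(\lambda/r)^{n-2p}\leq r^{2p}$. The set $P_{r/4}(z_0)\cap\{t=0\}$ does not meet $Q_\lambda$. So, for small $r$, Lemma \ref{lem:eps} gives $r^2v(z_0)\leq Cr^2$. This is (\ref{bound}).

{\bf Step 3.} The topological obstruction.

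Let $J=[-r,r]^{n-1}$, and fix a vertex $y_0$ of $J$. For $y\in J$, let $h_t(s,y)\in G$ be the holonomy of $A^s(t)$ around the rectangle with successive vertices
\[
(y_0,-r),\quad(y,-r),\quad(y,r),\quad(y_0,r).
\]
Thus $h_t$ is a continuous family of maps from the $(n+k)$-cube $I^{k+1}\times J$ to $G$. Recall that the distance from $1$ of the holonomy around the boundary of a disc is at most a constant times the integral of $|F|$ over the disc. We obtain $\operatorname{dist}(h_t(s,y),1)\leq Cr^2$ in each of the following cases.
\begin{enumerate}
\item $t=r^2$. This follows from (\ref{bound}).
\item $y\in\partial J$. Since $n\geq3$, $\partial J$ is connected, so the loop bounds a disc of area at most $Cr^2$ in $\partial Q_r$. Again (\ref{bound}) applies.
\item $s\in\partial I^{k+1}$. By uniqueness, $A^s(t)$ is the image of $A^*(t)$ under a gauge transformation equal to $1$ at the base point. So $h_t(s,y)$ is a holonomy of $A^*(t)$, whose curvature is bounded.
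\end{enumerate}
Fix $r$ so small that these values lie in a contractible ball $\mathcal U$ about $1$. By (2) and (3), $h_t$ is a homotopy of maps of pairs into $(G,\mathcal U)$. By (1), $h_0$ represents zero in $\pi_{n+k}(G,\mathcal U)\cong\pi_{n+k}(G)$.

On the other hand, let $\Pi(s,y,x_n)$ be the parallel transport of the initial connection $A^s$ along the segment from $(y,-r)$ to $(y,x_n)$. It is defined on an $(n+k+1)$-cube and equals $1$ on all but two faces. On the face $x_n=r$ it equals $h_0$, because $A^s$ is the product connection on $\partial Q_r$. On the face $s_0=1$ it equals $\Gamma_{s'}(y,x_n)^{-1}$. Hence $[h_0]=\pm[\Gamma]\neq0$, a contradiction.
\end{proof}

\subsection{The critical exponent}

The obstruction in this case is an identity of Kazdan-Warner type. Conformal variations of $YM_\alpha$ on $S^4$ were used earlier by Kelleher \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{thm:three}]
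Now $p=n/2>2$. The $G$-bundles over $S^n$ are classified by $\pi_{n-1}(G)$. Let $m_G$ be the infimum of $\int|F_A|^p$ over all connections in all nontrivial $G$-bundles over $S^n$. This integral is conformally invariant. If we pull back a connection $A$ by conformal dilations that concentrate it at a point, then $YM_\alpha$ tends to $|S^n|+\int|F_A|^p$.

Suppose the theorem is false. By (\ref{energy}) and Proposition \ref{prop:conv}, there are then $\alpha$-connections $A_j$, in nontrivial bundles $E_j$, with $\limsup YM_\alpha(A_j)\leq|S^n|+m_G$. Since $\alpha>1$, the function $(1+x)^\alpha-1-x^\alpha$ vanishes at $0$ and is strictly increasing. It follows that
\[
\int|F_j|^p\to m_G,\qquad\int(v_j^p-1-|F_j|^p)\to0,\qquad F_j\to0\text{ in measure}.
\]

{\bf Step 1.} Along a subsequence, $F_j\to0$ locally uniformly away from a single point $N$.

We may assume that $|F_j|^p$ converges weakly to a measure $\mu$, of mass $m_G$. For a static solution, $\Theta((x,t),\sigma)\leq\int_{B_\sigma(x)}v^p$. By Lemma \ref{lem:eps}, $v_j$ is locally uniformly bounded outside a finite set $\Sigma$ of atoms of $\mu$. Then (\ref{bochner}), (K1) and the convergence in measure show that $F_j\to0$ locally uniformly outside $\Sigma$.

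Suppose that $\Sigma$ has more than one point. Choose a closed annulus, disjoint from $\Sigma$, that separates one of them from the others. The bundles $E_j$ are trivial over the annulus, and the annulus is simply connected. By Uhlenbeck's theorem, along a subsequence there are trivializations over it in which $A_j\to0$ uniformly. For a cut-off function $\zeta$, the curvature of $\zeta A_j$ is
\[
\zeta F_j+d\zeta\wedge A_j+(\zeta^2-\zeta)A_j\wedge A_j,
\]
which tends to zero on the annulus. We may thus keep $A_j$ on either side of the annulus and extend it by the product connection on the other side. This produces connections in two bundles over $S^n$ whose classes add up to that of $E_j$, so one of these bundles is nontrivial. But for each of the two connections, $\int|F|^p$ tends to the $\mu$-measure of the corresponding side, which is less than $m_G$. This contradicts the definition of $m_G$.

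{\bf Step 2.} The contradiction.

Let $\chi=\cos d(N,\cdot)$, so that $\nabla^2\chi=-\chi g$ and $\int\chi=0$. Since $2p=n$, the trace of the stress-energy tensor is $n\rho|F|^2-nv^p=-n\rho$. So (\ref{stress}) gives
\begin{equation}\label{KW}
\int_{S^n}\chi(\rho_j-1)=0 .
\end{equation}
Let $\Omega=S^n\setminus B_1(N)$ and $\eta_j=\|F_j\|_{L^2(\Omega)}$. We have $\rho_j\geq1$ everywhere, $\chi\geq\cos1>0$ on $B_1(N)$, and $\rho_j-1\leq C|F_j|^2$ on $\Omega$. Hence (\ref{KW}) implies
\[
\int_{S^n}(\rho_j-1)\leq C\eta_j^2 .
\]
In particular $\eta_j>0$, because $E_j$ has no flat connection. Put $\omega_j=F_j/\eta_j$. Since $\rho_j-1\geq c|F_j|^2$ wherever $|F_j|\leq1$, we get
\begin{equation}\label{L2}
\limsup_{j\to\infty}\int_K|\omega_j|^2\leq C
\end{equation}
for every compact $K\subset S^n\setminus\{N\}$, with $C$ independent of $K$.

The forms $\omega_j$ satisfy $D\omega_j=0$ and $D^*(\rho_j\omega_j)=0$. For $\zeta$ supported away from $N$, the argument for (\ref{elliptic}), now including the curvature terms of the Weitzenb\"ock formula, gives
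\[
\int\zeta^2|\nabla\omega_j|^2\leq C\int(\zeta^2+|\nabla\zeta|^2)|\omega_j|^2\qquad\text{for large }j.
\]
In the radial gauge centred at $-N$, Step 1 shows that $A_j\to0$ locally uniformly on $S^n\setminus\{N\}$. Thus a subsequence of $\omega_j$ converges in $L^2_{loc}(S^n\setminus\{N\})$ to a closed and coclosed $\mathfrak g$-valued form $\omega$ with $\|\omega\|_{L^2(\Omega)}=1$.

By (\ref{L2}), $\omega\in L^2(S^n)$. A point has zero capacity, so $\omega$ is weakly closed and coclosed on all of $S^n$. It is therefore harmonic, and it vanishes because $H^2(S^n;\R)=0$. This contradicts $\|\omega\|_{L^2(\Omega)}=1$.
\end{proof}

\end{document}
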